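\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\bm{x}}
\newcommand{\s}{\bm{s}}
\newcommand{\bo}{\bm{o}}
\newcommand{\be}{\bm{e}}
\newcommand{\Mbr}{M^{\mathrm{br}}}
\newcommand{\Lbr}{L_{\mathrm{br}}}
\newcommand{\tphi}{\tilde{\varphi}}
\newcommand{\tV}{\widetilde{V}}

\title{Branching Rewards in Recommender Systems:\\ When Is Every Equilibrium Nearly Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
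\maketitle

\begin{abstract}
A recommendation platform rewards content creators without knowing their costs and without controlling which equilibrium they reach. Yao et al.\ showed that Backward Rewarding Mechanisms (BRMs) can make \emph{some} equilibrium optimal. We determine what can be guaranteed at \emph{every} equilibrium of a large market, for each user population and scoring function. First, no mechanism can guarantee a welfare loss below the \emph{fragility} of a benchmark catalog, the value that it loses under Poisson resampling. Second, we construct one BRM, from a critical branching process, whose loss in the large-market limit is within a factor $6$ of the best achievable by any mechanism. It depends only on the attention weights, and its guarantee covers all coarse correlated equilibria and arbitrary costs. This answers the open question of Yao et al.\ on dot-product scores. Dot products alone do not make the loss vanish, but with log-concave users in any dimension the optimal loss is $\Theta(1/\log(1/\lambda))$, where $\lambda$ bounds the contribution of one creator to the benchmark. Finally, whenever any mechanism has vanishing loss, so do the usual monotone rewards, on a vanishing budget.
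\end{abstract}

\section{Introduction}

Recommendation platforms pay creators for their content, and creators decide what to produce with these payments in view. The reward rule therefore shapes the catalog from which users are served. \citet{yao2023rethinking} modeled this interaction as the \emph{content creator competition} ($C^3$) game. They proved that the prevailing monotone rewards can lose a constant fraction of the welfare. They then introduced Backward Rewarding Mechanisms (BRMs) and identified one whose potential function is the welfare, so that an optimal profile is an equilibrium.

The platform, however, does not pick the equilibrium. For example, consider one user who reads one item. An incumbent serves her perfectly, at a cost equal to the full value of doing so, while many other creators could do the same for free. The welfare-aligned BRM pays marginal contributions, so none of them gains by entering, and zero welfare is an equilibrium. \citet{yao2023rethinking} left open how far their guarantee extends beyond the best equilibrium. They asked specifically whether dot-product scores allow a stronger guarantee, and how to cope with budgets and noisy scores.

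A worst-case price of anarchy says little about these questions, because it is governed by the worst user population. We seek the best guarantee for \emph{each} population. The answer is given by a statistical quantity. Replace every item of a catalog by a Poisson$(1)$ number of copies, and call the expected drop in user utility the \emph{fragility} of the catalog. Under every mechanism there are costs for which some equilibrium falls short of that catalog by its fragility (Theorem~\ref{thm:lower}).

Our main result is a mechanism that matches this limit. Let each item split and die at equal rates for a random time, and pay each creator her expected marginal contribution to the resulting catalog. This \emph{branching mechanism} is a BRM, and it has three strengths:
\begin{enumerate}
\item In every game, every coarse correlated equilibrium is at least as good as every profile is after branching (Theorem~\ref{thm:branch}).
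\item In the large-market limit, its loss is at most $6$ times that of any mechanism, even one tailored to the population and to the creators' action sets (Theorem~\ref{thm:main}).
\item With dot-product scores and log-concave users, its loss vanishes at a dimension-free rate that no mechanism can improve (Theorem~\ref{thm:dot}).
\end{enumerate}
The characterization also clarifies the role of monotonicity. If any mechanism makes all equilibria of a large market nearly optimal, then so does paying for exposure or engagement out of a small budget. This guarantee tolerates errors in the scores (Theorem~\ref{thm:monotone}).

\section{Related Work}

\citet{benporat2018} studied strategic creators under a mediator and proposed the Shapley rule, which is a BRM. \citet{hron2023} and \citet{jagadeesan2023} described equilibria of exposure games with dot-product scores. \citet{yao2023bad} proved a price of anarchy of $1+O(1/\log K)$ for engagement rewards when user choices have Gumbel noise, and showed that exposure rewards can be arbitrarily bad. \citet{anagnostides2026} studied payment rules under private costs and a budget, and obtained a price of anarchy of $2+o(1)$ for the value procured in large markets. Their lower bound, like ours, fixes the rule and then chooses the costs. For fixed $K$, none of these guarantees approaches optimality as the market grows.

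Without costs, designing a BRM is a utility design problem for concave coverage. After the factor $1/2$ of \citet{vetta2002}, \citet{gairing2009} achieved $1-1/e$ for covering games, and \citet{chandan2021} achieved $1-K^Ke^{-K}/K!$ for flat top-$K$ welfare. Poisson sampling determines the approximability of these problems \citep{barman2021}, and fragility is an additive form of the correlation gap \citep{agrawal2012}. The idea of smoothing an objective at random to obtain a better potential is due to \citet{filmus2014}. These works optimize one worst-case ratio. Our mechanism has a slightly worse ratio ($0.596$ rather than $0.632$ for $K=1$), but it allows arbitrary costs and its guarantee adapts to the benchmark.

We use the smoothness method of \citet{roughgarden2015}. \citet{feldman2016} showed that it gives better bounds in large auctions and routing games. Our comparison with benchmarks that no few agents dominate follows prior-free auction design \citep{goldberg2006}. The use of log-concavity for utilities linear in tastes goes back to \citet{caplin1991}, and \citet{gabaix2016} related markups to extreme-value tails for independent tastes. To our knowledge, the branching mechanism and the population-by-population characterization are new.

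\section{A Model of Creator Competition in Large Markets}

We use the $C^3$ game of \citet{yao2023rethinking}, with a wider class of mechanisms.

\begin{enumerate}
\item \textbf{Basic setups.} An \emph{environment} consists of a user distribution $\F$ on a set $\X$, a content space $\cC$, and a score $\sigma:\cC\times\X\to[0,1]$. The space $\cC$ contains a null content $\bm 0$, whose score is always $0$. A \emph{game} in this environment has $n$ creators, for any $n$, with action sets $\cS_i\subseteq\cC$ and costs $c_i:\cS_i\to\RR_{\ge0}$. We write $c(\s)=\sum_ic_i(\s_i)$. A \emph{catalog} is a finite multiset of non-null contents, and each profile $\s$ determines a catalog.

\item \textbf{Rewarding mechanisms and creator utilities.} A mechanism $M$ specifies expected rewards $M_i(\s)$, and creator $i$ has utility $M_i(\s)-c_i(\s_i)$. The rewards may depend on the environment, the action sets and the creators' identities, but not on the costs. For a sequence $f_1\ge f_2\ge\dots\ge0$ with $f_1>0$, the BRM $M[f]$ pays the creator ranked $i$-th for a user
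\[
\sum_{k\ge i}f_k\,(\sigma_{(k)}-\sigma_{(k+1)}),
\]
averaged over users. Here $\sigma_{(k)}$ is the user's $k$-th highest score, or $0$ if there are fewer than $k$ items.

\item \textbf{User utility and social welfare.} Fix attention weights $1\ge r_1\ge\dots\ge r_K>0$, with $r_k=0$ for $k>K$. The user utility of a catalog $T$ and the welfare of a profile are
\[
V(T)=\EE_{\x\sim\F}\sum_kr_k\sigma_{(k)}(\x)\le K,\qquad W(\s)=V(\s)-c(\s).
\]
\end{enumerate}

A random profile $\s$ is a \emph{coarse correlated equilibrium} (CCE) if no creator gains in expectation by switching to a fixed action. This covers pure Nash equilibria (PNE), mixed Nash equilibria, and the limits of no-regret learning. We describe a large market by a benchmark that does not hinge on a few creators.

\begin{definition}[Diffuse catalogs]
A catalog $T$ is \emph{$\lambda$-diffuse} if $V(T)-V(T\setminus A)\le\lambda|A|$ for every sub-multiset $A$ of $T$.
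\end{definition}

It suffices that each item receives average attention at most $\lambda$, since deleting items only moves the others up. We never assume that an equilibrium is diffuse.

\paragraph{The research question: welfare at the worst equilibrium.}
Let $L_M(T)$ be the supremum of $W(\bo)-\EE W(\s)$ over all games in the environment, all CCEs $\s$ under $M$, and all profiles $\bo$ with catalog $T$. Put
\[
L_M(\lambda)=\sup\{L_M(T):T\text{ is $\lambda$-diffuse}\}.
\]
In particular, if a game has a $\lambda$-diffuse optimum, all its equilibria are within $L_M(\lambda)$ of optimal. We ask how small $L_M(\lambda)$ can be in a given environment, and which mechanism achieves this.

\section{The Fundamental Limit of All Rewarding Mechanisms}

\begin{definition}[Fragility]
\emph{Resampling} a catalog replaces each item by an independent Poisson$(1)$ number of copies. Let $T^{(j)}$ be the result of resampling $T$ successively $j$ times. The fragility of $T$ and that of the environment are
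\[
\Gamma(T)=V(T)-\EE V(T^{(1)}),\qquad \gamma(\lambda)=\sup\{\Gamma(T):T\text{ is $\lambda$-diffuse}\}.
\]
\end{definition}

Fragility is defined without reference to incentives. It is small when most users have close substitutes for their top items.

\begin{theorem}\label{thm:lower}
In every environment, every mechanism $M$ satisfies $L_M(T)\ge\Gamma(T)$ for every catalog $T$. Hence $L_M(\lambda)\ge\gamma(\lambda)$. This holds already for mixed Nash equilibria of games in which each creator has two actions.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Each item can be produced by many creators, and the costs are chosen so that they enter independently and fail to coordinate. Applied to users with orthogonal interests, the theorem shows that dot-product scores alone are not enough.

\begin{corollary}\label{cor:dot}
For every $\lambda>0$ there is an environment with $\sigma(\s;\x)=\s^\top\x$ in which every mechanism has $L_M(\lambda)\ge r_K\sqrt K/e$.
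\end{corollary}

The same loss occurs with a single user if $T$ consists of $K$ copies of a perfect item. So some restriction on the benchmark is necessary for the loss to vanish.

The welfare-aligned BRM $M[r]$ can be far from the limit in Theorem~\ref{thm:lower}. Take one user and one content of score $1$. Let $K$ incumbents produce it at cost $r_K$ each, while at least $K+K/\lambda$ creators with cost $0$ stay out. This is a PNE of $M[r]$, and the profile in which only the latter creators produce is optimal and $\lambda$-diffuse. Thus $L_{M[r]}(\lambda)\ge Kr_K$ for all $\lambda$, although the best achievable loss in this environment tends to $0$ by Theorem~\ref{thm:dot}.

\section{Near-Optimal Welfare via Branching Rewards}

In the last example, a substitute should be paid for the chance that the incumbent disappears. We also let incumbents multiply, which keeps the expected supply of each item unchanged.

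\begin{definition}[Branching mechanism]
Let every item independently split into two copies at rate $1$ and die at rate $1$. Stop the whole process at an independent exponential time $\tau$ of mean $1$. Let $\tV(T)$ be the expected user utility at time $\tau$ when the process starts from $T$, and let $Z_N$ be the number of items at time $\tau$ when it starts from $N$ items. Put
\[
\varphi(N)=r_1+\dots+r_N,\qquad \tphi(N)=\EE\varphi(Z_N),\qquad f_N=\tphi(N)-\tphi(N-1).
\]
The \emph{branching mechanism} is $\Mbr=M[f]$. We denote its loss by $\Lbr$.
\end{definition}

The process serves only to define the numbers $f_N$, and the mechanism itself is deterministic. For $K=1$ and $r_1=1$,
\[
f_N=\int_0^\infty\frac{t^{N-1}}{(1+t)^N}e^{-t}\,dt,\qquad (f_1,f_2,f_3)\approx(0.596,\,0.193,\,0.087).
\]

\subsection{Properties of the Branching Mechanism}

\begin{proposition}\label{prop:basic}
The sequence $f$ satisfies $1\ge f_1\ge f_2\ge\dots\ge0$ and $f_1>0$, and
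\begin{equation}\label{eq:identity}
\varphi(N)-\tphi(N)=N(f_N-f_{N+1})\qquad(N\ge1).
\end{equation}
The total reward at any profile $\s$ is at most $V(\s)$. Moreover $0.596\,V\le\tV\le V$, and $\tV\ge(1-1/\sqrt{2K})V$ if $r_1=\dots=r_K$.
\end{proposition}

So $\Mbr$ is a BRM. By \citet[Proposition~1 and Theorem~2]{yao2023rethinking}, every BRM is merit-based and induces an exact potential game. In particular, a PNE exists when the action sets are finite.

The right side of \eqref{eq:identity} measures how much more $N$ incumbents earn than identical entrants would. This advantage is what sustains bad equilibria. Branching makes it equal to the value lost by smoothing, and the two cancel in the analysis. The resulting bound depends on the benchmark alone.

\begin{theorem}\label{thm:branch}
In every game, every CCE $\s$ under $\Mbr$ satisfies
\[
\EE W(\s)\ge\tV(\bo)-c(\bo)\qquad\text{for every profile }\bo.
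\]
The bound is tight: $\Lbr(T)=V(T)-\tV(T)$ for every catalog $T$.
\end{theorem}

Both statements are proved in Appendix~\ref{app:branch}. Our main result compares this guarantee with the limit of Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:main}
Consider any environment and any attention weights.
\begin{enumerate}
\item For every catalog $T$ we have $\Lbr(T)\le6\,\EE\,\Gamma(T^{(J)})$, where $J$ is independent of the resampling and $\Pr(J=j)=\frac17(\frac67)^j$ for $j\ge0$.
\item For every mechanism $M$ and all $\lambda,\epsilon\in(0,1]$,
\[
\Lbr(\epsilon^3\lambda)\;\le\;6\gamma(\lambda)+15K^2\epsilon\;\le\;6L_M(\lambda)+15K^2\epsilon.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. No term depends on the dimension, the number of creators or the costs. For any family of environments, let $\gamma^*$ be the limit as $\lambda\to0$ of the supremum of $\gamma(\lambda)$ over the family. Then every mechanism has limiting worst-case loss at least $\gamma^*$ on the family, and $\Mbr$ has limiting worst-case loss at most $6\gamma^*$.

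\subsection{Dot-Product Scores}

Call the scores \emph{affine} if $\X\subseteq\RR^d$ is convex and each $\sigma(\s;\cdot)$ is affine on $\X$. This includes $\s^\top\x$ and $(1+\s^\top\x)/2$. A distribution $G$ is \emph{log-concave} if $G(\theta A+(1-\theta)B)\ge G(A)^\theta G(B)^{1-\theta}$ for all convex Borel sets $A,B$ and $\theta\in(0,1)$. Uniform and Gaussian distributions restricted to convex sets are examples. For a nonempty catalog, let
\[
\Delta(T)=\EE\max_{\s\in T}\sigma(\s;\x)-\min_{\s\in T}\EE\,\sigma(\s;\x)\;\le\;1.
\]
This measures the gain from personalized recommendation within $T$.

\begin{theorem}\label{thm:dot}
There is an absolute constant $C$ such that the following hold for $\lambda\le e^{-8}$.
\begin{enumerate}
\item If the scores are affine and $\F$ is log-concave, every $\lambda$-diffuse catalog $T$ satisfies
\[
\Lbr(T)\le\frac{C\sqrt K\,\Delta(T)}{\ln(1/\lambda)}+CK^2\lambda^{1/4}.
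\]
\item If the scores are affine and $\F\le\rho G$, where $G$ is a mixture of $m$ log-concave distributions on $\X$, then
\[
\Lbr(\lambda)\le\frac{C\sqrt K\,(1+\ln\rho)}{\ln(1/\lambda)}+CmK^2\lambda^{1/4}.
\]
\item There is an environment with dot-product scores and log-concave $\F$ in which every mechanism satisfies
\[
L_M(\lambda)\ge\Big(\frac1e-o(1)\Big)\frac{r_K\sqrt K}{\ln(1/\lambda)},
\]
where $o(1)\to0$ as $\lambda\to0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:dot}. For $r_1=\dots=r_K=1$, the optimal loss over log-concave populations is therefore $\Theta(\sqrt K/\ln(1/\lambda))$ as $\lambda\to0$, with absolute constants. The factor $\Delta(T)$ shows that the leading term is small even relative to the gain from personalization. Part~2 allows clustered populations with irregular densities.

\subsection{Notes on Monotone Rewards, Budgets and Noise}

When fragility is small, a mechanism only needs to limit its total payout and to pay something for a clear place in the top $K$.

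\begin{definition}[Competitive mechanisms]
A mechanism is \emph{$(B,\eta,\delta)$-competitive}, with $\eta>0$, if at every profile $\sum_iM_i\le B$ and
\[
M_i\ge\eta\,\EE_{\x}\big(\sigma(\s_i;\x)-\sigma^{-i}_{(K)}(\x)-\delta\big)_+,
\]
where $\sigma^{-i}_{(K)}$ is the $K$-th highest score among the other creators.
\end{definition}

The two monotone mechanisms highlighted by \citet{yao2023rethinking} are competitive. The \emph{exposure} reward splits one unit per user among the top $K$ items, in proportion to $e^{\sigma/\beta}$. Each of them gets at least $\eta=e^{-1/\beta}/K$, so this rule is $(1,\eta,0)$-competitive. The \emph{engagement} reward multiplies these shares by $\beta\ln\sum_{k\le K}e^{\sigma_{(k)}/\beta}$, which lies between $\sigma_{(1)}$ and $1+\beta\ln K$. It is therefore $(1+\beta\ln K,\eta,0)$-competitive. If either rule uses estimated scores in $[0,1]$ with error at most $\delta/2$, the last parameter becomes $\delta$.

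\begin{theorem}\label{thm:monotone}
Let $M$ be $(B,\eta,\delta)$-competitive, and let $k=\max\{2,K/\eta\}$ and $0<\epsilon\le1/k$. In every environment,
\[
L_M(\epsilon^3\lambda)\le B+K\delta+\epsilon+\frac{4e\sqrt K\ln k}{r_K}\big(\gamma(\lambda)+K^2\epsilon\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:monotone}. Multiplying all rewards by $\theta$ replaces $(B,\eta)$ by $(\theta B,\theta\eta)$. The choice $\theta=\gamma(\lambda)+\epsilon K/\eta$ gives budget $\theta B$ and loss $O(\theta\ln(2+1/\theta))+K\delta$, for fixed $r,B,\eta$. We obtain the following dichotomy.

\begin{corollary}\label{cor:dichotomy}
For any family of environments, the following are equivalent. All limits are as $\lambda\to0$, uniformly over the family.
\begin{enumerate}
\item[(a)] $\gamma(\lambda)\to0$.
\item[(b)] $\inf_ML_M(\lambda)\to0$.
\item[(c)] $\Lbr(\lambda)\to0$.
\item[(d)] For every $(B,\eta,0)$-competitive $M$, there are scales $\theta_\lambda\to0$ with $L_{\theta_\lambda M}(\lambda)\to0$.
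\end{enumerate}
\end{corollary}

This is consistent with the negative result of \citet{yao2023rethinking}. Their instances have many orthogonal niches, so their fragility does not vanish. On such populations, once costs are private, non-monotone mechanisms also have bad equilibria.

\section{Conclusion}

The welfare that rewards can guarantee in a large market is determined, up to a factor $6$, by the fragility of the environment. One fixed BRM attains this guarantee in all environments. For dot-product scores, the loss stays constant for some populations and vanishes at a logarithmic rate for log-concave ones.

Two directions remain open. The first is the exact minimax loss. We have not optimized the constants, and the change from $\lambda$ to $\epsilon^3\lambda$ in Theorem~\ref{thm:main} affects the exponent when $\gamma$ decays polynomially. The second is equilibrium selection. Our lower bound uses mixed equilibria of a fixed rule, and $\Mbr$ does not promise an exactly optimal best equilibrium. A platform that adapts its rewards over time might do better on both counts.

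\appendix
\section{Supplementary Material}

\subsection{Preliminaries}

We use the congestion representation of \citet{yao2023rethinking}. A \emph{cell} is a pair $(\x,t)\in\X\times[0,1)$, and $\nu$ is the product of $\F$ and Lebesgue measure. A content $\s$ \emph{covers} the set $H(\s)=\{(\x,t):\sigma(\s;\x)>t\}$. Let $N_T$ count the items of $T$ that cover a cell. Under $M[f]$, creator $i$ receives $\int_{H(\s_i)}f_{N_{\s}}\,d\nu$.

Let $X_N$ be Poisson with mean $N$, and write $Ph(N)=\EE h(X_N)$. Put
\[
g=\varphi-P\varphi,\qquad u=\varphi-\tphi.
\]
Since $N_T(\x,t)\ge k$ exactly when $t<\sigma_{(k)}(\x)$, we have
\[
V(T)=\int\varphi(N_T)\,d\nu,\qquad \tV(T)=\int\tphi(N_T)\,d\nu,\qquad \Gamma(T)=\int g(N_T)\,d\nu.
\]

Let $g_k(N)=\min(N,k)-\EE\min(X_N,k)$, so that $g=\sum_k(r_k-r_{k+1})g_k$. Then $g_k(N)=\EE(X_N-k)_+$ for $k\ge N$, and $g_k(N)=\EE(k-X_N)_+$ for $k\le N$. In particular $0\le g\le K$. Stirling's bound $N!\le eN^{N+1/2}e^{-N}$ gives $g_N(N)=N\Pr(X_N=N)\ge\sqrt N/e$. The integer $N$ is a median of $X_N$ \citep{choi1994}, so moving $k$ one step away from $N$ lowers $g_k(N)$ by at most $1/2$. Hence
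\begin{equation}\label{eq:poisson}
g_k(N)\ge\Big(\frac{\sqrt N}{e}-\frac{|k-N|}{2}\Big)_+,\qquad g(K)\ge\frac{r_K\sqrt K}{e}.
\end{equation}

Finally, summing the CCE inequalities for the deviations $\bo_i$ gives
\begin{equation}\label{eq:cce}
\EE\sum_i\big[M_i(\bo_i,\s_{-i})-M_i(\s)\big]\le c(\bo)-\EE c(\s).
\end{equation}

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:dot}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For each item of $T$, create a group of $q$ creators whose actions are that item and $\bm0$. Let $\s$ be the random profile in which each creator independently produces her item with probability $1/q$. Set
\[
c_i(a)=\EE M_i(a,\s_{-i})-\min_{a'\in\cS_i}\EE M_i(a',\s_{-i})\ge0.
\]
Every creator is indifferent between her two actions, so $\s$ is a mixed Nash equilibrium. (If rewards are nonnegative and null content earns nothing, then $c_i(\bm0)=0$.)

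Now let exactly one uniformly chosen creator in each group produce. This random profile always has catalog $T$. It has the same marginals as $\s$, and hence the same expected cost. Some realization $\bo$ therefore has $c(\bo)\le\EE c(\s)$, and
\[
W(\bo)-\EE W(\s)\ge V(T)-\EE V(\s).
\]
In $\s$, the items have independent Binomial$(q,1/q)$ multiplicities. These converge to Poisson$(1)$ in total variation and $V$ is bounded. So the right side tends to $\Gamma(T)$ as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dot}]
Let $d=\lceil1/\lambda\rceil$, let $\F$ be uniform on the basis $\be_1,\dots,\be_d$, and let $\cC=\{\bm0,\be_1,\dots,\be_d\}$. Let $T$ contain $K$ copies of each $\be_j$. Each item receives average attention at most $1/d$, so $T$ is $\lambda$-diffuse. Every cell has $N_T=K$, so $\Gamma(T)=g(K)$. Apply \eqref{eq:poisson} and Theorem~\ref{thm:lower}.
\end{proof}

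\subsection{Proofs of Proposition~\ref{prop:basic} and Theorem~\ref{thm:branch}}\label{app:branch}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Given $\tau$, write $Z_N=\xi_1+\dots+\xi_N$, where the $\xi_i$ are the i.i.d.\ family sizes. Each has mean $1$ and variance $2\tau$, and is positive with probability $1/(1+\tau)$ \citep[Chapter~III]{athreya1972}. So $Z_N$ has mean $N$ and variance $2N$.

As $\varphi$ is nondecreasing and concave, $f_{N+1}=\EE[\varphi(Z_N+\xi_{N+1})-\varphi(Z_N)]$ is nonnegative and nonincreasing in $N$. Jensen's inequality gives $\tphi\le\varphi$. Thus $f_1\le1$ and $Nf_N\le\tphi(N)\le\varphi(N)$, which bounds the total reward by $V(\s)$. Conditioning on whether a split, a death or the stop comes first gives
\[
(2N+1)\tphi(N)=N\tphi(N+1)+N\tphi(N-1)+\varphi(N),
\]
which is \eqref{eq:identity}.

For the lower bounds, it suffices by linearity to take $\varphi=\min(\cdot,k)$. For $N\le k$, the quantity $\min(Z_N,k)$ is at least the number of surviving families, whose mean is $N\,\EE\frac1{1+\tau}\ge0.596N$. Monotonicity handles $N>k$. In particular $f_1>0$. Also $k-\tphi(k)=\frac12\EE|Z_k-k|\le\sqrt{k/2}$. Concavity for $N\le k$ and monotonicity for $N>k$ then give $\tphi\ge(1-1/\sqrt{2k})\varphi$.
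\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
For integers $N,N'\ge0$, concavity of $\tphi$ and \eqref{eq:identity} give
\begin{equation}\label{eq:smooth}
\tphi(N')\le\tphi(N)+(N'-N)f_{N+1}=\varphi(N)+N'f_{N+1}-Nf_N,
\end{equation}
where $Nf_N=0$ for $N=0$. The total reward at $\s$ is $\int N_{\s}f_{N_{\s}}\,d\nu$. After one creator deviates, each cell is covered at most $N_{\s}+1$ times. Since $f$ is nonincreasing,
\[
\sum_i\Mbr_i(\bo_i,\s_{-i})\ge\int N_{\bo}f_{N_{\s}+1}\,d\nu.
\]
Integrating \eqref{eq:smooth} with $N=N_{\s}$ and $N'=N_{\bo}$ yields
\[
\tV(\bo)\le V(\s)+\sum_i\big[\Mbr_i(\bo_i,\s_{-i})-\Mbr_i(\s)\big].
\]
Taking expectations and using \eqref{eq:cce} proves the guarantee.

For tightness, give each item $a$ of $T$ an incumbent and an entrant. Both can choose $\bm0$ for free. Producing $a$ costs the incumbent $\int_{H(a)}f_{N_T}\,d\nu$ and the entrant $\int_{H(a)}f_{N_T+1}\,d\nu$. The profile in which only the incumbents produce is a PNE. The profile in which only the entrants produce also has catalog $T$, and it is cheaper by $\int N_T(f_{N_T}-f_{N_T+1})\,d\nu=V(T)-\tV(T)$.
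\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The main step compares branching with repeated resampling, uniformly over all attention weights.

\begin{lemma}\label{lem:compare}
$u\le\sum_{j\ge0}(6/7)^{j+1}P^jg$.
\end{lemma}

\begin{proof}
We will show that
\begin{equation}\label{eq:key}
\tphi-P\tphi\ge u/6.
\end{equation}
The left side equals $g-u+Pu$, so \eqref{eq:key} says that $u\le\frac67(g+Pu)$. Since $u$ is bounded, iterating this inequality proves the lemma.

As $\tphi$ is bounded, $f_k\to0$, and so $\tphi(N)=\sum_{k\ge1}(f_k-f_{k+1})\min(N,k)$. By \eqref{eq:identity},
\begin{equation}\label{eq:green}
\tphi(N)-P\tphi(N)=\sum_{k\ge1}\frac{u(k)}{k}\,g_k(N).
\end{equation}
Inequality \eqref{eq:key} is trivial at $N=0$. At $N=1$ it follows from the term $k=1$, since $g_1(1)=1/e$. Fix $N\ge2$ and put $a=\sqrt{2N}$, so that $2\le a\le N$.

\emph{Step 1: $u$ cannot fall quickly near $N$.} Let $v(k)=(1-|k-N|/a)_+^2$. We claim that $u(k)\ge u(N)v(k)$ for all $k\ge0$. Write $D^2h(k)=h(k+1)-2h(k)+h(k-1)$. By \eqref{eq:identity} and the concavity of $\varphi$,
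\[
kD^2u(k)=kD^2\varphi(k)+u(k)\le u(k)\qquad(k\ge1).
\]
The function $v$ satisfies the reverse inequality $kD^2v(k)\ge v(k)$ at every $k\ne N$ with $v(k)>0$. To see this, note that such a $k$ is at least $1$, and put $j=|k-N|$ and $z=a-j>0$. Then $a^2v(k)=z^2$ and
\[
a^2D^2v(k)=(z+1)^2-2z^2+(z-1)_+^2.
\]
If $z<1$, this is at least $1>z^2$. If $z\ge1$, it equals $2$, while $z^2\le2N-aj\le2(N-j)\le2k$.

Suppose that $w=u(N)v-u$ is positive somewhere. As $u\ge0$ and $w(N)=0$, it attains its maximum at some $k\ne N$ with $v(k)>0$. There $kD^2w(k)\ge w(k)>0$, which is impossible at a maximum. This proves the claim.

\emph{Step 2: summation.} Put $b=2/e$, and let $h(y)=(b-y)(1-y/\sqrt2)^2$ on $[0,b]$ and $h(y)=0$ for $y>b$. This function is convex. Insert Step~1 and \eqref{eq:poisson} into \eqref{eq:green}. Pair the terms $k=N\pm j$ for $1\le j<b\sqrt N$, using $\frac1{N+j}+\frac1{N-j}\ge\frac2N$. This gives
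\[
\tphi(N)-P\tphi(N)\ge\frac{u(N)}{\sqrt N}\Big[\frac{h(0)}2+\sum_{j\ge1}h\Big(\frac j{\sqrt N}\Big)\Big]\ge u(N)\int_0^bh(y)\,dy,
\]
because the trapezoid rule overestimates the integral of a convex function. The integral equals $b^2/2-\sqrt2\,b^3/6+b^4/24>0.18>1/6$.
\end{proof}

A resampled diffuse catalog need not be diffuse. The next two lemmas deal with this. Say that a catalog is \emph{built from} $T$ if it consists of copies of items of $T$.

\begin{lemma}\label{lem:local}
Let $O$ be a $\mu$-diffuse catalog, let $\epsilon\in(0,1]$, and let $E=\{N_O\le1/\epsilon\}$. There is $T\subseteq O$ such that $V(T)\ge V(O)-\epsilon$ and $\nu(E\cap H(a))\le\mu/\epsilon^2$ for all $a\in T$. Moreover,
\begin{equation}\label{eq:local}
\Lbr(O)\le9K^2\epsilon+6\sup_{T'\text{ built from }T}\int_Eg(N_{T'})\,d\nu.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_{a\in O}\nu(E\cap H(a))=\int_EN_O\,d\nu\le1/\epsilon$. So at most $\epsilon/\mu$ items have $\nu(E\cap H(a))>\mu/\epsilon^2$. Delete them to obtain $T$. Diffuseness gives $V(T)\ge V(O)-\epsilon$.

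For $N\ge2K$, Chebyshev's inequality gives $u(N)\le K\Pr(Z_N<K)\le8K/N$. Since always $u\le K$, we get $u(N)\le8K^2/N$ for all $N\ge1$. Thus $u(N_O)\le8K^2\epsilon$ outside $E$. On $E$, monotonicity of $\tphi$ gives $u(N_O)\le\varphi(N_O)-\varphi(N_T)+u(N_T)$. By Theorem~\ref{thm:branch},
\[
\Lbr(O)=\int u(N_O)\,d\nu\le8K^2\epsilon+\epsilon+\int_Eu(N_T)\,d\nu.
\]
At each cell, $P^jg(N_T)=\EE g(N_{T^{(j)}})$, and $T^{(j)}$ is built from $T$. The weights in Lemma~\ref{lem:compare} sum to $6$, which gives \eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:protect}
Let $E$ be a set of cells, and let $T'$ be a catalog with $\nu(E\cap H(a))\le\epsilon\lambda$ for all $a\in T'$. Then $\int_Eg(N_{T'})\,d\nu\le\gamma(\lambda)+K^2\epsilon$.
\end{lemma}

\begin{proof}
Choose $A\subseteq T'$ to maximize $V(T')-V(T'\setminus A)-\lambda|A|$. Comparing with the empty set gives $|A|\le K/\lambda$. Comparing with $A\cup A'$ gives
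\begin{equation}\label{eq:maximal}
V(T'\setminus A)-V(T'\setminus(A\cup A'))\le\lambda|A'|\qquad\text{for all }A'\subseteq T'\setminus A.
\end{equation}
Form $T''$ from $T'$ by replacing each item of $A$ with $K+\lceil K/\lambda\rceil$ copies.

We claim that $T''$ is $\lambda$-diffuse. Delete a sub-multiset $D$. If $|D|\ge K/\lambda$, the loss is at most $K\le\lambda|D|$. Otherwise each item of $A$ keeps at least $K$ copies, so the cells covered by $A$ lose nothing. The loss on the other cells is at most the left side of \eqref{eq:maximal}, where $A'$ is the part of $D$ taken from $T'\setminus A$. This proves the claim.

The items of $A$ cover a part of $E$ of measure at most $|A|\epsilon\lambda\le K\epsilon$. On the rest of $E$ we have $N_{T''}=N_{T'}$. As $0\le g\le K$, it follows that $\gamma(\lambda)\ge\Gamma(T'')\ge\int_Eg(N_{T'})\,d\nu-K^2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
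For part~1, integrate Lemma~\ref{lem:compare} at $N=N_T$ and use Theorem~\ref{thm:branch}. For part~2, apply Lemma~\ref{lem:local} with $\mu=\epsilon^3\lambda$. Every catalog built from the resulting $T$ satisfies the hypothesis of Lemma~\ref{lem:protect}. Hence $\Lbr(O)\le9K^2\epsilon+6(\gamma(\lambda)+K^2\epsilon)$. The second inequality is Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dot}}\label{app:dot}

We first bound fragility by the measure of the cells covered exactly once after thinning. We then show that an item which rarely wins can only win by a small margin.

\begin{lemma}\label{lem:thin}
For all $k\ge1$ and $N\ge0$, we have $g_k(N)\le13\sqrt k\,\Pr\big(\mathrm{Binomial}(N,\tfrac1{4k})=1\big)$.
\end{lemma}

\begin{proof}
Since $(1-\frac1{4k})^k\ge\frac34$, the probability is at least $\frac N{4k}(\frac34)^{N/k}$. For $N\le4k$ it therefore suffices to show $g_k(N)\le N/\sqrt k$. If $N\le k/2$, the inequality $(y-a)_+\le y^2/(4a)$ gives $g_k(N)\le N/(4(k-N))\le N/(2k)$. If $N>k/2$, then $g_k(N)\le\frac12\EE|X_N-N|\le\sqrt N/2\le N/\sqrt k$.

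For $N>4k$, the probability is at least $e^{-0.29N}$. The Chernoff bound gives $g_k(N)\le k\Pr(X_N\le N/4)\le ke^{-0.4N}$. The claim follows because $\sqrt k\,e^{-0.11N}\le\sqrt k\,e^{-0.44k}\le1$.
\end{proof}

\begin{lemma}\label{lem:margin}
Let $G$ be log-concave on a convex set, and let $Y$ be a bounded continuous concave function with $\EE_GY\ge-\Delta$, where $\Delta>0$. If $q=G(Y>0)$, then $G(Y>t)\le q(eq)^{t/\Delta}$ for all $t>0$.
\end{lemma}

\begin{proof}
We first recall Gr\"unbaum's bound. The function $\psi(t)=\ln G(Y\ge t)$ is concave, and $e^{\psi(Y)}$ stochastically dominates a uniform variable on $[0,1]$. Jensen's inequality gives $\psi(\EE Y)\ge\EE\psi(Y)\ge-1$. So $G(Y\ge-\Delta)\ge1/e$.

With $\theta=\Delta/(\Delta+t)$, concavity gives $\theta\{Y>t\}+(1-\theta)\{Y\ge-\Delta\}\subseteq\{Y>0\}$. Hence $q\ge G(Y>t)^\theta e^{-(1-\theta)}$, which rearranges to the claim.
\end{proof}

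\begin{proof}[Proof of Theorem~\ref{thm:dot}]
Denote the $\lambda$-diffuse benchmark by $O$. Put $\epsilon=\lambda^{1/4}$ and $\ell=\ln(1/\epsilon)-1\ge\frac18\ln(1/\lambda)$. Lemma~\ref{lem:local} with $\mu=\lambda$ gives $T$ and $E$ such that each item of $T$ covers at most $\epsilon^2$ of $E$. Keeping each item of a catalog built from $T$ with probability $1/(4k)$ produces another catalog built from $T$. Also $\sum_k(r_k-r_{k+1})\sqrt k\le\sqrt K$. So \eqref{eq:local} and Lemma~\ref{lem:thin} give
\begin{equation}\label{eq:unique}
\Lbr(O)\le9K^2\epsilon+78\sqrt K\sup_{T'\text{ built from }T}\nu(E\cap\{N_{T'}=1\}).
\end{equation}
Fix such a $T'$, with scores $\sigma_i$, and put $Y_i=\sigma_i-\max(0,\max_{j\ne i}\sigma_j)$. Each $Y_i$ is concave in $\x$, and the events $\{Y_i>0\}$ are disjoint. The cells covered by item $i$ alone have measure $\EE_{\F}(Y_i)_+$. Thus
\begin{equation}\label{eq:sum}
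\nu(E\cap\{N_{T'}=1\})\le\sum_i\min\{\epsilon^2,\EE_{\F}(Y_i)_+\}.
\end{equation}

\emph{Part 1.} Let $q_i=\F(Y_i>0)$. At most $1/\epsilon$ items have $q_i>\epsilon$, and they contribute at most $\epsilon$ to \eqref{eq:sum}. All items satisfy $\EE Y_i\ge-\Delta(O)$. So for any $\Delta>\Delta(O)$, Lemma~\ref{lem:margin} gives $\F(Y_i>t)\le q_ie^{-t\ell/\Delta}$ whenever $q_i\le\epsilon$. Integrate over $t$, use $\sum_iq_i\le1$, and let $\Delta\downarrow\Delta(O)$. This bounds \eqref{eq:sum} by $\epsilon+\Delta(O)/\ell$, and \eqref{eq:unique} finishes the proof.

\emph{Part 2.} At most $m/\epsilon$ items have $G'(Y_i>0)>\epsilon$ for some component $G'$ of $G$. They contribute at most $m\epsilon$ to \eqref{eq:sum}. For the other items, Lemma~\ref{lem:margin} with $\Delta=1$, applied to each component, gives $\sum_iG(Y_i>t)\le e^{-t\ell}$. Hence $\sum_i\F(Y_i>t)\le\min\{1,\rho e^{-t\ell}\}$, whose integral over $t>0$ is $(1+\ln\rho)/\ell$. Apply \eqref{eq:unique} again.

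\emph{Part 3.} Let $d=\lceil1/\lambda\rceil$ and $a=\ln(d\ln d)$. Let the coordinates of $\x\in[0,1]^d$ be independent, with density proportional to $e^{-at}$. This distribution is log-concave. Take $\cC=\{\bm0,\be_1,\dots,\be_d\}$, and let $T$ contain $K$ copies of each $\be_j$. Each item is in the top $K$ for a fraction $1/d$ of the users, so $T$ is $\lambda$-diffuse.

The function $S(t)=\Pr(x_1>t)$ satisfies $-S'=a(S+b)$ with $b=1/(e^a-1)$. Substituting $y=S(t)$,
\[
\nu(N_T=K)=d\int_0^1S(t)(1-S(t))^{d-1}\,dt=\frac da\int_0^1(1-y)^{d-1}\frac y{y+b}\,dy=\frac{1-o(1)}a,
\]
because $bd\to0$. Now $\Gamma(T)\ge g(K)\,\nu(N_T=K)$ and $a=(1+o(1))\ln(1/\lambda)$. The claim follows from \eqref{eq:poisson} and Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:monotone} and Corollary~\ref{cor:dichotomy}}\label{app:monotone}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
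Let $\bo$ have an $\epsilon^3\lambda$-diffuse catalog $O$. Take $T$ and $E$ from Lemma~\ref{lem:local}, and put $E_k=E\cap\{1\le N_T\le k\}$.

We first bound $\nu(E_k)$. Keep each item of $T$ independently with probability $p$, and replace each survivor by $K$ copies. A cell covered by exactly one survivor is then covered exactly $K$ times. Lemma~\ref{lem:protect} gives
\[
g(K)\int_{E_k}N_T\,p(1-p)^{N_T-1}\,d\nu\le\gamma(\lambda)+K^2\epsilon.
\]
Integrate against $dp/p$ over $[1/k,1]$. For $1\le N\le k$ we have $\int_{1/k}^1N(1-p)^{N-1}dp=(1-1/k)^N\ge1/4$. By \eqref{eq:poisson},
\begin{equation}\label{eq:thin}
\nu(E_k)\le\frac{4e\ln k}{r_K\sqrt K}\big(\gamma(\lambda)+K^2\epsilon\big).
\end{equation}

For a profile $\s$, let $U=\{(\x,t):t\ge\sigma_{(K)}(\x)+\delta\}$, where the ranks refer to $\s$. The set $\{N_{\s}<K\}\setminus U$ has measure at most $\delta$. A cell with $N_T\ge1$ either has $N_O>k$ or lies in $E_k$, because $k\le1/\epsilon$. Therefore
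\[
V(T)-V(\s)\le K\,\nu(N_T\ge1,\,N_{\s}<K)\le K\delta+K\nu(E_k)+K\nu(U\cap\{N_O>k\}).
\]
Since $\sigma_{(K)}^{-i}\le\sigma_{(K)}$ and $\eta k\ge K$, competitiveness gives
\[
\sum_iM_i(\bo_i,\s_{-i})\ge\eta\int_UN_O\,d\nu\ge K\nu(U\cap\{N_O>k\}).
\]
For a CCE, \eqref{eq:cce} bounds the expectation of the left side by $B+c(\bo)-\EE c(\s)$. Combining this with $V(\bo)\le V(T)+\epsilon$, we obtain
\[
W(\bo)-\EE W(\s)\le B+K\delta+\epsilon+K\nu(E_k).
\]
Inequality \eqref{eq:thin} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
Each of (c) and (d) implies (b), and (b) implies (a) by Theorem~\ref{thm:lower}. Assume (a). Theorem~\ref{thm:main} with $\epsilon=\lambda$ gives (c). For each fixed $\theta>0$, Theorem~\ref{thm:monotone} with $\epsilon=\lambda$ shows that the limiting loss of $\theta M$ is at most $\theta B$, uniformly over the family. Letting $\theta_\lambda\to0$ slowly enough gives (d).
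\end{proof}

\end{document}
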